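# A short proof of self-similar Euler and Boussinesq blowup with one non-smooth point

Claude

*Autonomous unpublished manuscript*

**Abstract.** J. Chen proved that the $C^{1,a}$ blowups of Elgindi and of Chen and Hou can be realized by solutions that are smooth away from a single point. We give a short proof of his three theorems, starting from the same two stability theorems. The data are given by closed formulas. Smoothness is propagated by a local argument that uses no weighted spaces and no control of higher derivatives near the singular point.

## 1. Introduction

Let $(r,\varphi,z)$ be cylindrical coordinates. We consider three problems.

- **(E)** The axisymmetric Euler equations without swirl in $\mathbb R^3$.
- **(B)** The Boussinesq equations in $\mathbb H=\{(x,y):y\ge0\}$, with no flow through the wall $y=0$.
- **(C)** The axisymmetric Euler equations with swirl in the periodic cylinder $D=\{(r,z)\in[0,1]\times\mathbb R/2\mathbb Z\}$, with no flow through the wall $r=1$. We write $O$ for the point $(r,z)=(1,0)$.

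Problems (B) and (C) have the common form
$$
\begin{gathered}
(\partial_t+u\cdot\nabla)\theta=0,\qquad (\partial_t+u\cdot\nabla)\omega=r^{-4}\theta_x,\qquad r=1-\kappa y,\\
\operatorname{div}u=\kappa u_2/r,\qquad \operatorname{curl}u:=\partial_yu_1-\partial_xu_2=r\omega,\qquad u_2|_{y=0}=0 .
\end{gathered}\tag{1}
$$
For (B), $\kappa=0$. For (C), $\kappa=1$ and
$$(x,y)=(z,1-r),\qquad u=(u^z,-u^r),\qquad \omega=\omega^\varphi/r,\qquad \theta=(ru^\varphi)^2 .$$
Three-dimensional velocities are written $\mathbf u$. "Smooth" always includes smoothness up to the wall.

**Theorem 1** (Chen [C, Theorems 1–3]). *There is $a\in(0,1)$ for which the following hold.*

1. *Some datum $\omega_0^\varphi\in C_c^a\cap C^\infty(\mathbb R^3\setminus\{0\})$ generates a solution of (E) with an asymptotically self-similar singularity at a finite time $T$. For $t<T$, $\mathbf u(t)\in C^{1,a}\cap C^\infty(\mathbb R^3\setminus\{0\})\cap L^2$.*
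2. *Some data $\omega_0\in C_c^a$, $\theta_0\in C_c^{1,a}$, smooth on $\mathbb H\setminus\{0\}$, generate a solution of (B) with a focusing asymptotically self-similar singularity at a finite time $T$. For $t<T$, $u(t),\theta(t)\in C^{1,a}\cap C^\infty(\mathbb H\setminus\{0\})\cap L^2$.*
3. *Some data $\omega_0^\varphi\in C^a$, $0\le u_0^\varphi\in C^{1,a}$, smooth on $D\setminus\{O\}$ and supported in $S=\{|(r,z)-O|<1/2\}$, generate a solution of (C) that blows up at a finite time $T$. For $t<T$, $\mathbf u(t)\in C^{1,a}\cap L^2$, and $\mathbf u(t),\omega^\varphi(t),u^\varphi(t)$ are smooth on $D\setminus\{O\}$.*

### Previous results

Elgindi [E] constructed self-similar blowup for (E), and Elgindi, Ghoul and Masmoudi [EGM] proved its stability. Chen and Hou [CH1] proved stable blowup for (B) and (C). These profiles are non-smooth along entire axes, and the stability theorems control only finitely many derivatives, which degenerate there. The content of Theorem 1 is that the non-smooth set can be reduced to a point for the whole lifespan.

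Córdoba, Martínez-Zoroa and Zheng [CMZ] first obtained blowup for (E) in this regularity class, by a mechanism that is not self-similar. Chen [C] then deduced Theorem 1 from [EGM] and [CH1].

Blowup for (E) is now known for every $a<1/3$ [Sh, C2, SWZZ]. The solutions of Shao, Wei, Zhang and Zhang [SWZZ] are asymptotically self-similar and have data smooth away from the origin. Their proof constructs new profiles and a finite-codimensional stability theory. For (B) and (C), Chen and Hou [CH3] proved nearly self-similar blowup from smooth data with computer assistance. The shortest proof of Theorem 1 that I know of remains that of [C].

### What is new

The proof in [C] builds the data from dyadic sums of cutoffs. For (B), it modifies $\theta_x$ and then reconstructs and estimates $\theta$ through an integral operator. It shows that the data lie in weighted Hölder spaces of every order. It then proves interpolation, product, Biot–Savart and energy estimates in those spaces. We replace all of this as follows.

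- For (E), one cutoff makes the profile both compactly supported and smooth away from $0$. The error tends to zero by dominated convergence. Smoothness persists because a Schauder bootstrap gains one derivative per step (Section 4).
- For (B) and (C), we cut off the singular parts of $\theta$ itself. A single pointwise bound controls every term of the stability norm (Section 5).
- In Lagrangian coordinates, difference quotients show that smoothness on any open set is carried by the flow (Proposition 2).

Part 3 is slightly stronger than in [C], where the velocity is shown to be smooth only on $S\setminus\{O\}$. We do not recover the auxiliary growth rates for derivatives in [C], which are not part of the theorem.

No result of [C] is used, but two ideas come from there: cutting off in a cusp rather than a cone, and correcting $\theta$ by a function of $y$. The use of a transported quantity to obtain interior smoothness appears in [CH2]. Proposition 2 applies Nirenberg's difference-quotient method to the Lagrangian div–curl system, whose good behaviour under differentiation in one direction was exploited in [CKV].

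## 2. Quoted results

### Classical facts

Let $s>0$ be a non-integer, and write $\|\cdot\|_s$ for the norm of the Hölder space $C^s$.

**(F1) Local theory** (see [MB, CKN, CH1]). *Hölder data* means compactly supported $C^a$ vorticity and, where present, compactly supported $C^{1,a}$ density or swirl. Such data generate a unique solution on a maximal interval $[0,T)$, and $T$ does not depend on $a$. The velocity and density are bounded in $C^{1,a}\cap L^2$ on $[0,T']$ for each $T'<T$.

**(F2) Schauder estimates** [GT, Chapters 4, 6, 8]. On an open set, a bounded divergence-free field with curl in $C^s_{\rm loc}$ lies in $C^{s+1}_{\rm loc}$, with corresponding bounds. If $v\in C^{s+1}(\mathbb H)$ is supported in a fixed bounded set and $v_2|_{y=0}=0$, then
$$\|v\|_{s+1}\le C\big(\|\operatorname{div}v\|_s+\|\operatorname{curl}v\|_s+\|v\|_{L^\infty}\big).$$
This follows from the Dirichlet estimate for $\Delta v_2=\partial_y\operatorname{div}v-\partial_x\operatorname{curl}v$, since $\nabla v_1=(\operatorname{div}v-\partial_yv_2,\ \operatorname{curl}v+\partial_xv_2)$.

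**(F3) ODEs.** Let $G(t,Y,p)$ be continuous, and bounded in $C^{s+1}$ in $(Y,p)$ uniformly in $t$, near a compact family of trajectories of $\dot Y=G(t,Y,p)$. Then these trajectories are $C^{s+1}$ functions of the initial value and of $p$, uniformly in $t$.

### The two stability theorems

On the quadrant $Q=\{x,y>0\}$, with polar coordinates $(\rho,\beta)$ and a small parameter $\alpha>0$, put
$$R=\rho^\alpha,\qquad \sigma=\sin2\beta,\qquad D_R=R\partial_R,\qquad D_\beta=\sigma\partial_\beta .$$
Double integrals and the norm $\|\cdot\|_{L^2(Q)}$ are taken with respect to $dR\,d\beta$. Define
$$\|f\|_{\mathcal H^k}^2=\sum_{i+j\le k}\iint|D_R^iD_\beta^jf|^2\,\frac{(1+R)^4}{R^4}\,\sigma^{-\gamma_j},\qquad \gamma_0=\frac{99}{100},\quad \gamma_j=\gamma:=1+\frac\alpha{10}\ \ (j\ge1).$$
Fix $\chi:\mathbb R\to[0,1]$ with $\sqrt\chi$ smooth, $\chi=1$ on $(-\infty,1]$, and $\chi=0$ on $[2,\infty)$.

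For (E), take $(x,y)=(r,z)$ and $\omega^\varphi$ odd in $z$, with the sign convention of [EGM]. Elgindi's self-similar profile $F$ satisfies
$$\|F-F_*\|_{\mathcal H^4}\le C_0\alpha^2,\qquad F_*=\frac{4\alpha}{c}\,\frac{R}{(1+R)^2}\,(\sin\beta\cos^2\beta)^{\alpha/3},\tag{2}$$
where $C_0$ is absolute and $c\in[1/10,10]$ is a normalizing constant [E; EGM, §2.3]. Put $L(f)=3\iint R^{-1}f\sin\beta\cos^2\beta$.

**Theorem A** ([EGM, Theorem 2, as applied in §2.6]). *There is $c_0>0$ such that the following holds for all small $\alpha$. Suppose a Hölder datum for (E) satisfies*
$$\|\omega_0^\varphi-F\|_{\mathcal H^4}<c_0\alpha^{3/2},\qquad L(\omega_0^\varphi-F)=0 .$$
*Then $T<\infty$, and the blowup is asymptotically self-similar: there are $\lambda(t)\asymp T-t$ and $\ell(t)\to0$ with $\|\lambda(t)\,\omega^\varphi(t,\ell(t)\,\cdot)-F\|_{\mathcal H^4}\to0$ as $t\to T$.*

For (B) and (C), take $\omega$ odd and $\theta$ even in $x$. On $Q$, the approximate profile of Chen and Hou is
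$$\bar\omega=\frac{3\alpha}{c_*}\frac{x^\alpha}{(1+R)^2},\qquad \bar\eta=\frac{6\alpha}{c_*}\frac{x^\alpha}{(1+R)^3},\qquad \bar\theta=1+\int_0^x\bar\eta(x',y)\,dx',$$
where $c_*=\frac2\pi\int_0^{\pi/2}\sigma\cos^\alpha\beta\,d\beta$. For fixed $\alpha$, their energy norm is at most a constant times
$$
\begin{aligned}
\mathcal E(\omega,\theta)={}&\|(\omega,\theta_x,\theta_y)\|_{\mathcal H^3}+\iint\frac{|\omega|}{R}+\big\|(R^{-4}+R)^{1/2}(\cos\beta)^{-\alpha/2}\,\theta_x\big\|_{L^2(Q)}\\
&+\sup_Q\Big(|\theta_y|+\frac{1+R}{R}|D_R\theta_y|+\big(1+(R\sigma^\alpha)^{-1/40}\big)|D_\beta\theta_y|\Big).
\end{aligned}
$$
(They use a smaller angular weight in the Sobolev norm of $\theta_y$, and their weighted $L^2$ norm of $\omega$ is dominated by $\|\omega\|_{\mathcal H^3}$.) Write $\chi_M=\chi(R/M)$.

**Theorem B** ([CH1, corrected version]). *Let $\alpha$ be small and then $M$ large. There is $c_1=c_1(\alpha,M)>0$ with the following property. Let $(\omega_0,\theta_0)$ be Hölder data with the above symmetries, supported in $\{R\le2M\}$, such that*
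$$\mathcal E(\omega_0-\chi_M\bar\omega,\ \theta_0-\chi_M\bar\theta)<c_1 .$$

*(i) The solution of (B) develops a focusing asymptotically self-similar singularity in finite time.*

*(ii) If also $\theta_0\ge0$ and $\sqrt{\theta_0}\in C^{1,a}$, then for all small $\lambda>0$ the solution of (C) with data $(\omega_0(\cdot/\lambda),\lambda\theta_0(\cdot/\lambda))$ blows up in finite time.*

Part (i) combines the nonlinear stability of [CH1, §8.6] with [CH1, Lemma A.11], which places the truncated profile inside the stability ball. (A remark in [C] notes that the printed proof of that lemma omits why angular derivatives of $\bar\theta/\rho$ are square integrable against $\sigma^{-\gamma}$. The reason is the factor $\sigma$ in the identity $D_\beta(\bar\theta/\rho)=\sigma(\bar\theta_y\cos\beta-\bar\theta_x\sin\beta)$.) Part (ii) is the bootstrap of [CH1, §9.3], by which Theorem 1.2 of that paper is proved.

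Theorems A and B are the blowup results on which [C] also rests.

## 3. A notation for derivative bounds

For $f$ smooth on $Q$, write $f=\mathcal O(m)$ if
$$|(x\partial_x)^i(y\partial_y)^jf|\le C_{ij}\,m\qquad\text{for all }i,j\ge0 .$$
Unless called absolute, constants may depend on $\alpha$ and $M$. In Sections 3–5 they do not depend on the cutoff parameter $\varepsilon\in(0,1]$ until it has been fixed. Let $d=\min(x,y)$, so that $d\asymp\rho\sigma$. We use five rules.

**(a)** $\mathcal O(m)\,\mathcal O(m')=\mathcal O(mm')$ and $\nabla\mathcal O(m)=\mathcal O(m/d)$, by Leibniz's rule.

**(b)** If $m$ is a product of real powers of $x,y,\rho,1+R$, then $m=\mathcal O(m)$ and $\chi(m/\varepsilon)=\mathcal O(\mathbf 1_{\{m\le2\varepsilon\}})$. Indeed, $x\partial_x\log m$ and $y\partial_y\log m$ are polynomials in $x^2/\rho^2$ and $R/(1+R)$. Such polynomials are bounded, and their class is preserved by $x\partial_x$ and $y\partial_y$. In the same way, $\chi_M=\mathcal O(\mathbf 1_{\{R\le 2M\}})$.

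**(c)** $D_R$ and $D_\beta$ preserve $\mathcal O(m)$, because
$$\alpha D_R=x\partial_x+y\partial_y,\qquad D_\beta=2\cos^2\!\beta\;y\partial_y-2\sin^2\!\beta\;x\partial_x .$$

**(d)** $\int_0^x\mathcal O(m)\,dx'=\mathcal O\big(\int_0^xm\,dx'\big)$, because $\int_0^xf\,dx'=x\int_0^1f(\tau x,y)\,d\tau$.

**(e)** If $0<a<1$, $|f|\le Cd^a$ and $|\nabla f|\le Cd^{a-1}$, then $f$ is $a$-Hölder and vanishes on $\partial Q$. To see this, take points with $d(p)\ge d(p')$. Use the gradient bound if $|p-p'|\le d(p)/2$, and the bound on $|f|$ otherwise. In particular, the rule applies when $f=\mathcal O(d^a)$.

## 4. Proof of part 1

### The datum

Let
$$\zeta=\chi\Big(\frac{\sigma}{\varepsilon\rho^2}\Big).$$
The function $(1-\zeta)F_*$ is smooth in $Q$ and vanishes where $\sigma\le\varepsilon\rho^2$. Hence it vanishes near $\partial Q\setminus\{0\}$, and also for $\rho\ge\varepsilon^{-1/2}$.

By (a)–(c), and since $2\alpha/3-\gamma=17\alpha/30-1$,
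$$\|\zeta F_*\|_{\mathcal H^4}^2\le C\iint_{\{\sigma\le2\varepsilon\rho^2\}}R^{-2}\sigma^{17\alpha/30-1}.$$
For $\varepsilon=1$, the integral is at most $C\int_0^\infty R^{-2}\min(1,R^{17/15})\,dR<\infty$. By dominated convergence it tends to $0$ with $\varepsilon$. In view of (2), we can therefore fix $\varepsilon=\varepsilon(\alpha)$ so that
$$f:=(1-\zeta)F_*-F\qquad\text{satisfies}\qquad\|f\|_{\mathcal H^4}\le(C_0+1)\alpha^2 .$$

Choose $b(R,\beta)\in C_c^\infty((0,\infty)\times(0,\pi/2))$, independent of $\alpha$, with $L(b)=1$. Set
$$\omega_0^\varphi=(1-\zeta)F_*-L(f)\,b ,$$
extended oddly in $z$. Then $\omega_0^\varphi-F=f-L(f)b$ is annihilated by $L$. By Cauchy–Schwarz, $|L(f)|\le C\|f\|_{\mathcal H^4}$ with $C$ absolute. Thus $\|\omega_0^\varphi-F\|_{\mathcal H^4}$ is at most an absolute constant times $\alpha^2$. We fix $\alpha$ so small that this is less than $c_0\alpha^{3/2}$.

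The datum has bounded support, and $\omega_0^\varphi=\mathcal O(R\sigma^{\alpha/3})=\mathcal O(d^{\alpha/3})$. By (e), it lies in $C_c^a$ with $a=\alpha/3$. The same argument applies to the vector $\omega_0^\varphi e_\varphi$, since $|\nabla e_\varphi|=1/r\le1/d$. Theorem A now gives the asymptotically self-similar blowup, and (F1) gives $\mathbf u(t)\in C^{1,a}\cap L^2$ for $t<T$.

### Smoothness

Let $V=\mathbb R^3\setminus\{0\}$. Since $\omega_0^\varphi$ vanishes near $\partial Q\setminus\{0\}$, it is smooth on $V$, and
$$\operatorname{curl}\mathbf u_0=q_0(\mathbf x)\,(-x_2,x_1,0)\qquad\text{with }q_0\in C^\infty(V).$$
Without swirl, $\omega^\varphi/r$ is transported by the flow $X_t$. Hence
$$\operatorname{curl}\mathbf u(t,\mathbf x)=q_0\big(X_t^{-1}(\mathbf x)\big)\,(-x_2,x_1,0).\tag{3}$$

Fix $T'<T$. All bounds below are uniform for $t\le T'$. By symmetry $\mathbf u(t,0)=0$, so $|\mathbf u(t,\mathbf x)|\le C|\mathbf x|$. Trajectories that meet a compact subset of $V$ therefore stay in a compact subset of $V$.

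By (F2), (F3) and (3), in that order,
$$\operatorname{curl}\mathbf u\in C^s_{\rm loc}(V)\ \Longrightarrow\ \mathbf u\in C^{s+1}_{\rm loc}(V)\ \Longrightarrow\ X_t^{-1}\in C^{s+1}_{\rm loc}(V)\ \Longrightarrow\ \operatorname{curl}\mathbf u\in C^{s+1}_{\rm loc}(V).$$
Starting from $s=a$, we obtain $\mathbf u(t)\in C^\infty(V)$. This proves part 1. ∎

## 5. The data for parts 2 and 3

Fix $\alpha<1/2$ and $M$ as in Theorem B. We work on $Q$ and extend by symmetry.

### The singular parts of the profile

By (b), $\bar\omega$ and $\bar\eta$ are $\mathcal O(x^\alpha)$, and
$$\bar\eta_y=-3\alpha\,\frac{R}{1+R}\,\frac{y}{\rho^2}\,\bar\eta=\mathcal O(y\rho^{2\alpha-2}).$$
Also
$$\int_0^xy\,(x'^2+y^2)^{\alpha-1}dx'\le C\min(y^{2\alpha},xy^{2\alpha-1})\le Cd^{2\alpha}.$$
Rule (d) therefore gives
$$\bar\theta-1=\mathcal O(x^{1+\alpha}),\qquad \bar\theta_y=\mathcal O(d^{2\alpha}).\tag{4}$$
The functions $\bar\omega$ and $\bar\theta_x=\bar\eta$ are locally $C^\alpha$ by their formulas, and $\bar\theta_y$ is locally $C^\alpha$ by (e).

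Put $h(y)=\bar\theta(1,y)-\bar\theta(1,0)$. Then $h\le0$, and $h=\mathcal O(y^{1+2\alpha})$ by (4). The function
$$\bar\theta-h=\bar\theta(1,0)+\int_1^x\bar\eta(x',y)\,dx'\tag{5}$$
is smooth on $\{x>0,\ y\ge0\}$. So the part of $\bar\theta$ to be removed is $\bar\theta-1$ at the axis and $h$ at the wall.

### Removing them

Set
$$\zeta_1=\chi\Big(\frac{x}{\varepsilon y^3}\Big),\qquad\zeta_2=\chi\Big(\frac{y}{\varepsilon x}\Big),$$
$$\omega_0=\chi_M\,(\bar\omega-\zeta_1\bar\omega),\qquad \theta_0=\chi_M\,\big[\bar\theta-\zeta_1(\bar\theta-1)-\zeta_2h\big].\tag{6}$$

Near a point $(0,y)$ with $y>0$, we have $\zeta_1=1$ and $\zeta_2=0$, so $(\omega_0,\theta_0)=(0,\chi_M)$. Near a point $(x,0)$ with $x>0$, we have $\zeta_1=0$ and $\zeta_2=1$, so $(\omega_0,\theta_0)=\chi_M(\bar\omega,\bar\theta-h)$. By (5), the data are smooth on $\mathbb H\setminus\{0\}$.

We now estimate the removed terms on a fixed bounded neighbourhood of $\{R\le2M\}$.

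- On $\operatorname{supp}\zeta_1$ we have $x\le2\varepsilon y^3$, hence $x\le Cd$. By (a), (b) and (4), $\zeta_1\bar\omega$ and $\nabla(\zeta_1(\bar\theta-1))$ are $\mathcal O(x^\alpha)$ there. Moreover,
$$x^\alpha\le C(\varepsilon\rho^3)^{\alpha/2}d^{\alpha/2}\le C\varepsilon^{\alpha/2}R^2\sigma^{\alpha/2}.$$
- On $\operatorname{supp}\zeta_2$ we have $y\le2\varepsilon x$, hence $y\le2d$ and $\sigma\le4\varepsilon$. So $\nabla(\zeta_2h)=\mathcal O(y^{2\alpha})$ there. Moreover,
$$y^{2\alpha}\le CR^2\sigma^{2\alpha}\le C\varepsilon^{\alpha/2}R^2\sigma^{\alpha/2}.$$

The same bounds hold with $\chi_M\zeta_i$ in place of $\zeta_i$. Therefore
$$\omega_0-\chi_M\bar\omega,\quad\nabla(\theta_0-\chi_M\bar\theta)\ =\ \varepsilon^{\alpha/2}\,\mathcal O\big(R^2\sigma^{\alpha/2}\,\mathbf 1_{\{R\le2M\}}\big).\tag{7}$$

On $\{R\le2M\}$, every weight in the squared $L^2$ terms of $\mathcal E$ is at most $CR^{-4}\sigma^{-\gamma}$, and $\sigma^{\alpha-\gamma}$ is integrable. Every weight in the remaining terms is at most $CR^{-1}\sigma^{-\alpha/40}$. By (7) and (c),
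$$\mathcal E(\omega_0-\chi_M\bar\omega,\ \theta_0-\chi_M\bar\theta)\le C\varepsilon^{\alpha/2}.$$
Fix $\varepsilon$ so that the right side is less than $c_1$.

On bounded sets, $R^2\sigma^{\alpha/2}\le Cd^{\alpha/2}$. By (e), $\omega_0\in C_c^{\alpha/2}$, and the bracket in (6) is locally $C^{1,\alpha/2}$. The bracket is also at least $1$, since $\bar\theta\ge1$ and $h\le0$. As $\sqrt\chi$ is smooth, both $\theta_0$ and $\sqrt{\theta_0}$ lie in $C_c^{1,\alpha/2}\cap C^\infty(\mathbb H\setminus\{0\})$.

Theorem B now gives the blowups in parts 2 and 3, for any $a\le\alpha/2$. In part 3 we take $\lambda$ small enough that the data are supported in $S$. By (F1), only the smoothness for $0<t<T$ remains to be proved.

## 6. Smoothness is carried by the flow

The source term $\theta_x$ prevents the bootstrap of Section 4 from gaining a derivative. We use difference quotients instead.

Let $\mathcal D=\mathbb H$ for (B). For (C), let $\mathcal D=\mathbb R\times[0,1)$, with all functions periodic in $x$. The velocity is $C^{1,a}$ and tangent to the wall, and in (C) it is also tangent to the axis $r=0$. Its flow $X_t$ is thus a $C^{1,a}$ diffeomorphism of $\mathcal D$ that preserves the wall. For $t\le T'<T$, it keeps each compact subset of $\mathcal D$ within a compact subset of $\mathcal D$.

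**Proposition 2.** *Consider a solution of (B) or (C) with Hölder data. If $\omega_0$ and $\theta_0$ are smooth on a relatively open set $V\subset\mathcal D$, then for every $t<T$ the map $X_t$ is smooth on $V$, and $u(t),\omega(t),\theta(t)$ are smooth on $X_t(V)$.*

*Proof.* Put
$$U=\partial_tX=u\circ X,\qquad W=\omega\circ X,\qquad A=(\nabla X)^{-1},\qquad\tilde r=1-\kappa X_2,$$
where $(\nabla X)_{ij}=\partial_jX_i$. For a $2\times2$ matrix $B$, let $\Lambda(B)=(B_{11}+B_{22},\,B_{12}-B_{21})$, so that $\Lambda(\nabla u)=(\operatorname{div}u,\operatorname{curl}u)$. Since $\theta\circ X=\theta_0$, system (1) becomes
$$\Lambda(\nabla U\,A)=(\kappa U_2/\tilde r,\ \tilde rW),\qquad\partial_tW=\tilde r^{-4}(\nabla\theta_0\,A)_1 .\tag{8}$$

Fix $T'<T$. Write $f\in\mathcal C^s$ if $f(t)$ is bounded in $C^s_{\rm loc}(V)$ for $t\le T'$. We show by induction on $s=a,a+1,\dots$ that
$$X,U\in\mathcal C^{s+1},\qquad W\in\mathcal C^s.\tag{9}$$
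The case $s=a$ follows from (F1) and (F3). Assume (9) for some $s$.

*Tangential derivatives.* Fix $\phi\in C_c^\infty(V)$, which need not vanish on the wall. For small $\tau\neq0$, let
$$f^\tau=f(\cdot+\tau e_1),\qquad\delta f=(f^\tau-f)/\tau .$$
Constants below are independent of $\tau$ and $t$. If $f\in\mathcal C^{s+1}$, then $\delta f$ is bounded in $C^s$ near $\operatorname{supp}\phi$. This applies to $X$, $U$, $\nabla\theta_0$ and all powers of $\tilde r$.

For each fixed $\tau$, the quantity
$$N(t)=\|\phi\,\delta X\|_{s+1}+\|\phi\,\delta W\|_s$$
is bounded on $[0,T']$ by (9). Also $N(0)\le C$. From
$$\phi\,\delta A=-A^\tau\big(\nabla(\phi\,\delta X)-\delta X\otimes\nabla\phi\big)A$$
we get $\|\phi\,\delta A\|_s\le C(1+N)$. Applying $\phi\,\delta$ to the first equation of (8) gives
$$\Lambda\big(\nabla(\phi\,\delta U)A\big)=\phi\,\delta(\kappa U_2/\tilde r,\ \tilde rW)-\Lambda\big(\nabla U^\tau\,\phi\,\delta A\big)+\Lambda\big((\delta U\otimes\nabla\phi)A\big).$$
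The right side is bounded in $C^s$ by $C(1+N)$. The left side equals $(\operatorname{div}v,\operatorname{curl}v)\circ X$, where $v=(\phi\,\delta U)\circ X^{-1}$.

The field $v$ is bounded and compactly supported. It satisfies $v_2=0$ on the wall, because $U_2=0$ there and the difference quotient is tangential. By (9), composition with $X$ or $X^{-1}$ is bounded on $C^s$ and on $C^{s+1}$ for functions with these supports. Hence (F2) gives
$$\|\phi\,\delta U\|_{s+1}\le C(1+N).\tag{10}$$

The second equation of (8) gives $\|\partial_t(\phi\,\delta W)\|_s\le C(1+N)$. Since $\partial_tX=U$, we conclude that
$$N(t)\le C+C\int_0^t\big(1+N(t')\big)\,dt'.$$
By Gronwall's inequality, $N\le C$. Letting $\tau\to0$ in this bound and in (10) shows that $\partial_1X,\partial_1U\in\mathcal C^{s+1}$.

*Normal derivatives.* Let $A_1,A_2$ be the rows of $A$, so that
$$\nabla U\,A=\partial_1U\otimes A_1+\partial_2U\otimes A_2 .$$
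We have $|\Lambda(w\otimes A_2)|=|w|\,|A_2|$ for all $w\in\mathbb R^2$, and $A_2\ne0$. So the first equation of (8) can be solved for $\partial_2U=\partial_t\partial_2X$. At each point of $V$, the pair $Y=(\partial_2X,W)$ therefore solves an ODE
$$\partial_tY=G(Y;\,X,U,\partial_1X,\partial_1U,\nabla\theta_0),\qquad Y(0)=(e_2,\omega_0).$$
Here $G$ is smooth wherever $\det\nabla X\ne0$ and $\tilde r>0$.

All the parameters after the semicolon are now known to lie in $\mathcal C^{s+1}$. By (F3), $Y\in\mathcal C^{s+1}$, and then $\partial_tY\in\mathcal C^{s+1}$ by the equation. Thus $\nabla X,\nabla U,W\in\mathcal C^{s+1}$, which is (9) for $s+1$.

Hence $X$, $U$ and $W$ are smooth on $V$ at each time. Composing $U$, $W$ and $\theta_0$ with $X_t^{-1}$ finishes the proof. ∎

**End of the proof of parts 2 and 3.** Since $u_1$ is odd in $x$ and $u_2$ vanishes on the wall, the flow fixes the point $(x,y)=(0,0)$. Let $V$ be $\mathcal D$ with this point removed, and in (C) with its periodic copies removed as well. Then $X_t(V)=V$. Proposition 2, applied to the data of Section 5, shows that $u(t),\omega(t),\theta(t)$ are smooth on $V$. This proves part 2.

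In (C), $ru^\varphi=(ru_0^\varphi)\circ X_t^{-1}$ is also smooth on $V$. It remains to consider the axis $r=0$. Particles starting in the support of the data stay away from the axis for $t\le T'$, so $\omega^\varphi$ and $u^\varphi$ vanish near it. There $\mathbf u$ is curl-free and divergence-free, hence harmonic and smooth. This proves part 3.

Taking the smallest of the Hölder exponents obtained gives one $a$ for all three parts. ∎
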